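\documentclass[aps,10pt,eqsecnum,preprint,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\csch}{\operatorname{csch}}
\newcommand{\Zc}{Z_{\mathrm{cl}}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{`Equal Temperature' at Strong Coupling: A Sharp Threshold for the Zeroth Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic oscillator strongly coupled to a heat bath settles at an effective temperature which depends on the coupling. Hsiang and Hu concluded that the zeroth law at strong coupling should rest on equilibrium and not on equal temperature. We determine when this conclusion is forced. We allow any definition of temperature, anharmonic potentials $V$, and arbitrary, possibly non-Gaussian, baths that are invariant under a joint displacement with the system. For convex $V$, and for $V$ of regular power-law growth, in any dimension, we prove that the temperature can be measured on the reduced equilibrium state, uniformly over all baths and couplings, if and only if $\liminf_{|x|\to\infty}V(x)/|x|^{2}=0$. Below this threshold an explicit function of the position distribution equals the bath temperature exactly, and the equal-temperature zeroth law holds at every coupling. At and above it an arbitrarily cold bath can imitate a warm one to any accuracy in trace norm. For the harmonic oscillator we find all the bath temperatures compatible with given variances. They fill an interval, and the effective temperature lies strictly above this interval unless the variances are those of the uncoupled oscillator.
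\end{abstract}
\maketitle

\section{Introduction}

The zeroth law can be stated for the relation `is in equilibrium with' (EQ) or for the relation `has the same temperature as' (ET). The second form asks for more. Each body must carry a number, fixed by its own state, which does not depend on what it touches or on how strongly. In this paper we ask which strongly coupled quantum systems carry such a number.

\subsection{The zeroth law: is temperature a property of the system?}

\paragraph{Effective temperatures at strong coupling}
At finite coupling the reduced equilibrium state is not the Gibbs state of the system Hamiltonian \cite{GWT,TMCA}. Hsiang and Hu \cite{HH} examined the consequences for harmonic oscillators in a scalar field bath, using the effective temperature $T^{*}$ of \cite{NEqFE}. They showed that oscillators with unequal couplings can equilibrate with one bath and have unequal $T^{*}$. They also found numerically that $T^{*}$ exceeds the bath temperature. Their conclusion was that temperature cannot label equilibrium states at strong coupling.

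\paragraph{What remains to be decided}
That argument concerns one definition of temperature and one Gaussian model. Another function of the state, or another system, might do better. Later work has not settled this. Jin \cite{Jin} stresses that a reduced state does not separate a temperature from a local Hamiltonian, and assigns a local temperature once the Hamiltonian has been identified independently. In the models treated there this temperature again depends on the coupling. Joye and Merkli \cite{JM} assign a contact temperature to any state of a finite system, which is a different task from recovering the temperature of the bath that produced the state. Precision bounds for strongly coupled thermometers \cite{Correa,MA,BS} treat the coupling as known. To our knowledge it has not been determined when the temperature can be found with the bath and the coupling both unknown.

\subsection{Zeroth law for arbitrary baths and couplings}

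Our \textbf{main claim} is that \textit{the validity of ET at strong coupling is decided by the growth of the confining potential, and the harmonic oscillator lies exactly at the threshold.} It is stated precisely as Theorem~\ref{T:main}. The argument has four parts.
\begin{enumerate}[1)]
\item \textbf{Bounds independent of the bath.} The position distribution obeys upper and lower bounds in which neither the bath nor the coupling appears.
\item \textbf{Soft potentials.} For subquadratic $V$ these bounds have the same exponent far from the origin. The resulting state function equals the bath temperature, and EQ implies ET. A barometric law in a slowly varying potential is what one expects semiclassically. We show that no bath can change its exponent.
\item \textbf{Stiff potentials.} For quadratic or faster growth we construct an arbitrarily cold bath which reproduces the reduced state of a warm one as closely as we wish. No measurement on any fixed number of copies can tell them apart.
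\item \textbf{The harmonic oscillator.} Here the ambiguity can be computed exactly. This extends the result of \cite{HH} from $T^{*}$ to every function of the state, and proves $T^{*}\geq T$ for every bath.
\end{enumerate}
Throughout, `in equilibrium' means that system and bath together are in a Gibbs state. For linear models that relax, this is the late-time state \cite{Subasi}. We do not study the approach to it.

Sec.~\ref{S:setup} defines the baths and derives the bounds. Secs.~\ref{S:soft} and \ref{S:stiff} treat the two sides of the threshold, and Sec.~\ref{S:harm} treats the harmonic oscillator.

\section{Equilibrium states for an arbitrary bath}\label{S:setup}

\subsection{Baths, thermometers and the threshold}

We set $\hbar=k_{\textsc{b}}=1$ and write $T=1/\beta$ for the bath temperature. The system has coordinates $x\in\mathbb{R}^{d}$ and mass $m$. Its potential $V\geq0$ is continuous, tends to infinity, and satisfies
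\begin{equation}
\Zc(s)=\int e^{-sV(x)}\,dx<\infty\qquad\text{for all }s>0 .
\end{equation}
A \textit{bath} is specified by a Hamiltonian $h$, bounded below and with $\Tr e^{-\beta h}<\infty$ for all $\beta>0$, and by commuting self-adjoint operators $Q=(Q_{1},\dots,Q_{d})$. We assume that the form domains of $h$ and $Q^{2}$ have a dense intersection. The total Hamiltonian is the form sum
\begin{equation}\label{E:H}
H=\frac{p^{2}}{2m}+V(x)+e^{-ix\cdot Q}\,h\,e^{ix\cdot Q}.
\end{equation}
Thus only $V$ changes when system and bath are displaced together, so that $V$ is the physical, renormalized potential. Some such condition is needed, since otherwise the bath could add any function of $x$ to $V$. No restriction is placed on the strength of the coupling.

For example, $h=\frac12\sum_{k}(P_{k}^{2}+\omega_{k}^{2}X_{k}^{2})$ and $Q=\sum_{k}c_{k}P_{k}$ give the bath term $\frac12\sum_{k}[P_{k}^{2}+\omega_{k}^{2}(X_{k}-c_{k}x)^{2}]$ of Caldeira and Leggett \cite{CL}. With $V=\frac12m\omega_{\textsc{r}}^{2}x^{2}$ this is the oscillator--field model of \cite{HH} with a mode cutoff. The class also contains polaron couplings, and interacting gases in a periodic box coupled to the system by pair potentials.

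Let $\Gamma=e^{-\beta H}/Z$ be the Gibbs state and $\av{\cdot}$ its expectation. An \textit{equilibrium state at temperature $T\geq0$} is a trace-norm limit of reduced Gibbs states, for any sequence of baths and any temperatures tending to $T$. This includes thermodynamic limits.

The system is a \textit{universal thermometer} if, for all $T_{\max},\epsilon,\delta>0$, there are an integer $N$ and a measurement on $N$ independent copies with the following property. For every equilibrium state with $T\leq T_{\max}$, the outcome lies within $\epsilon$ of $T$ with probability at least $1-\delta$. The measurement may depend on $m$ and $V$, but not on the bath.

\begin{theorem}\label{T:main}
Suppose that either
\begin{enumerate}[(a)]
\item $V$ is convex, or
\item $V$ is locally Lipschitz and, as $|x|\to\infty$, $|\nabla V|=o(V)$ and $c|x|^{\alpha}\leq V\leq C|x|^{\alpha}$ for some $c,C,\alpha>0$.
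\end{enumerate}
Then the system is a universal thermometer if and only if
\begin{equation}\label{E:soft}
\liminf_{|x|\to\infty}\frac{V(x)}{|x|^{2}}=0 .
\end{equation}
\end{theorem}

Class (b) allows any number of wells. We call $V$ \textit{soft} if \eqref{E:soft} holds and \textit{stiff} otherwise.

\subsection{Bounds which do not depend on the coupling}

For real $g\in C_{c}^{\infty}(\mathbb{R}^{d})$ with $\int g^{2}=1$, put $\mathcal{E}[g]=\int(|\nabla g|^{2}/2m+Vg^{2})$. The first lemma extends to \eqref{E:H} the bounds of Golden and Symanzik \cite{Golden,Symanzik} for an isolated particle.

\begin{lemma}\label{L:z}
For each bath and $\beta$ there is a number $z\in(0,\infty)$, independent of $V$, such that
\begin{equation}\label{E:z}
Z\leq z\,\Zc(\beta),\qquad \Tr\bigl(g^{2}e^{-\beta H}\bigr)\geq z\,e^{-\beta\mathcal{E}[g]} .
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $e^{ix\cdot Q}$, as in \cite{LLP}, leaves $x$ unchanged and turns $H$ into $h_{p}+V(x)$, where $h_{k}=(k-Q)^{2}/2m+h$ for $k\in\mathbb{R}^{d}$. Define $z=(2\pi)^{-d}\int\Tr e^{-\beta h_{k}}\,dk$. We use the Golden--Thompson inequality $\Tr e^{-(A+B)}\leq\Tr(e^{-A/2}e^{-B}e^{-A/2})$ for form sums of operators bounded below \cite{Hiai}. It gives $z\leq(m/2\pi\beta)^{d/2}\Tr e^{-\beta h}$, and also
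\[
Z\leq\bigl\|e^{-\beta V(x)/2}e^{-\beta h_{p}/2}\bigr\|_{2}^{2}=z\,\Zc(\beta).
\]
Let $v_{i}(k)$ be an orthonormal eigenbasis of $h_{k}$, with eigenvalues $e_{i}(k)$. The unit vectors $\Psi_{k,i}=g(x)e^{ik\cdot x}v_{i}(k)$ satisfy
\[
\int\!\frac{dk}{(2\pi)^{d}}\sum_{i}|\Psi_{k,i}\rangle\langle\Psi_{k,i}|=g^{2},\qquad
\langle\Psi_{k,i},H\Psi_{k,i}\rangle=e_{i}(k)+\mathcal{E}[g].
\]
The cross term in the kinetic energy vanishes because $g$ is real. Jensen's inequality $\langle\Psi,e^{-\beta H}\Psi\rangle\geq e^{-\beta\langle\Psi,H\Psi\rangle}$ now gives the second bound.
\end{proof}

Write $F=-T\ln Z$, and let $\mathcal{F}(\Gamma')=\Tr\Gamma'H-TS(\Gamma')$ be the free energy of a state $\Gamma'$. Since $\mathcal{F}(\Gamma')-F$ is $T$ times the relative entropy of $\Gamma'$ with respect to $\Gamma$, Pinsker's inequality reads
\begin{equation}\label{E:pinsker}
\mathcal{F}(\Gamma')-F\geq\frac{T}{2}\,\|\Gamma'-\Gamma\|_{1}^{2}.
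\end{equation}
The next lemma bounds the cost of reweighting the position distribution. It is used on both sides of the threshold.

\begin{lemma}\label{L:tilt}
Let $\varphi(x)\geq0$ be bounded and Lipschitz, with $\av{\varphi^{2}}=1$. Then
\begin{equation}\label{E:tilt}
\mathcal{F}(\varphi\Gamma\varphi)-F\leq T\av{\varphi^{2}\ln\varphi^{2}}+\frac{1}{2m}\av{|\nabla\varphi|^{2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $H\psi_{i}=\lambda_{i}\psi_{i}$ and $w_{i}=e^{-\beta(\lambda_{i}-F)}$, and let $\av{\cdot}_{i}$ denote the expectation in $\psi_{i}$. Only $p^{2}/2m$ fails to commute with $\varphi$. Hence $\langle\varphi\psi_{i},H\varphi\psi_{i}\rangle=\lambda_{i}\av{\varphi^{2}}_{i}+\av{|\nabla\varphi|^{2}}_{i}/2m$, and
\[
\Tr(\varphi\Gamma\varphi H)=\sum_{i}w_{i}\lambda_{i}\av{\varphi^{2}}_{i}+\frac{1}{2m}\av{|\nabla\varphi|^{2}} .
\]
The Araki--Lieb--Thirring inequality \cite{Araki} states that $\Tr(\varphi\Gamma\varphi)^{r}\leq\Tr(\varphi^{2r}\Gamma^{r})$ for $r\geq1$, with equality at $r=1$. We compare the right derivatives at $r=1$, as is done for related trace inequalities in \cite{HP}. Monotone convergence applies on the left, and dominated convergence on the right because $\sum_{i}w_{i}|\ln w_{i}|<\infty$. We obtain
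\[
-S(\varphi\Gamma\varphi)\leq\av{\varphi^{2}\ln\varphi^{2}}+\beta F-\beta\sum_{i}w_{i}\lambda_{i}\av{\varphi^{2}}_{i}.
\]
Multiplying by $T$ and adding the energy proves \eqref{E:tilt}.
\end{proof}

Fix one function $g_{0}$ as above with $|g_{0}|\leq1$.

\begin{lemma}\label{L:bounds}
Every equilibrium state at $T>0$ satisfies
\begin{equation}\label{E:lower}
\av{g^{2}}\geq e^{-\beta\mathcal{E}[g]}/\Zc(\beta).
\end{equation}
If $W\leq V$ is bounded, with Lipschitz constant $G$, and $0<s<t$, then every equilibrium state at $T\leq1/t$ satisfies
\begin{equation}\label{E:upper}
\ln\av{e^{sW}}\leq t\,\mathcal{E}[g_{0}]+\max\{0,\ln\Zc(t-s)\}+\frac{ts^{2}G^{2}}{8m}.
\end{equation}
\end{lemma}

\begin{proof}
Both bounds pass to limits, by continuity in $\beta$ and $t$, so it suffices to treat \eqref{E:H}. The first is immediate from \eqref{E:z}.

For the second we use an exponential weight, as in Herbst's argument \cite{BGL}. Put $L=\ln\av{e^{sW}}$, $\varphi^{2}=e^{sW-L}$, $\bar W=\av{\varphi^{2}W}$ and $\theta=s/t$. Then $\av{\varphi^{2}\ln\varphi^{2}}=s\bar W-L\geq0$. Since $T\leq1/t$, Lemma~\ref{L:tilt} gives
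\[
\mathcal{F}(\varphi\Gamma\varphi)\leq F+\theta\bar W-\frac{L}{t}+\frac{s^{2}G^{2}}{8m}.
\]
Let $F_{\theta}$ be the equilibrium free energy with $V$ replaced by $(1-\theta)V$. Since $V\geq(1-\theta)V+\theta W$, the Gibbs variational principle gives $\mathcal{F}(\varphi\Gamma\varphi)\geq F_{\theta}+\theta\bar W$. Therefore
\[
L\leq t(F-F_{\theta})+\frac{ts^{2}G^{2}}{8m}.
\]
By Lemma~\ref{L:z}, $F\leq-T\ln z+\mathcal{E}[g_{0}]$ and $F_{\theta}\geq-T\ln z-T\ln\Zc((1-\theta)\beta)$. The bath enters only through $z$, which cancels. Finally $tT\leq1$, $(1-\theta)\beta\geq t-s$, and $\Zc$ is decreasing.
\end{proof}

\section{Zeroth law in terms of equal temperature: soft potentials}\label{S:soft}

\subsection{A state function equal to the bath temperature}

Let $v(r)=\min_{|x|\geq r}V(x)$. We need only one regularity property of $V$:
\begin{quote}
(R) For each large $r$ there is a unit ball inside $\{|x|>(1-\eta_{r})r\}$ on which $V\leq(1+\eta_{r})v(r)$, where $0<\eta_{r}\to0$ as $r\to\infty$.
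\end{quote}
Let $x_{r}$ attain the minimum $v(r)$. In class (b) the unit ball about $x_{r}$ will do, since $|\nabla\ln V|\to0$. In class (a), place the origin at a minimum of $V$. Then $V\leq v(r)$ on a ball $|x|\leq\varrho_{r}$ with $\varrho_{r}\to\infty$. By convexity, $V\leq v(r)$ on the unit ball about $(1-1/\varrho_{r})x_{r}$. So both classes satisfy (R).

\begin{theorem}\label{T:soft}
Let $V$ be soft and satisfy {\rm(R)}. There are sequences $r_{j},E_{j}\to\infty$, depending only on $V$, such that every equilibrium state $\rho$ at temperature $T$ satisfies
\begin{equation}\label{E:Theta}
\mathcal{T}(\rho):=\lim_{j\to\infty}\frac{E_{j}}{\ln(1/P_{j})}=T,\qquad P_{j}=\mathrm{Prob}_{\rho}\bigl(|x|>r_{j}\bigr).
\end{equation}
The convergence is uniform over all baths and all $T\in[0,T_{\max}]$. In particular, the system is a universal thermometer.
\end{theorem}

\begin{proof}
By \eqref{E:soft} there are $R_{j}\to\infty$ with $v(R_{j})/R_{j}^{2}\to0$. Fix $r_{0}>0$ with $v(r_{0})\geq1$. Let $c_{j}$ be the minimum of $v(r)/r^{3}$ on $[r_{0},R_{j}]$, attained at $\ell_{j}$, and set
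\[
E_{j}=v(\ell_{j})=c_{j}\ell_{j}^{3},\qquad r_{j}=(1-\eta_{\ell_{j}})\ell_{j}.
\]
Since $c_{j}\to0$ and $E_{j}\geq1$, we have $\ell_{j}\to\infty$ and hence $E_{j}\to\infty$. Also $E_{j}/\ell_{j}^{2}\leq c_{j}R_{j}\leq v(R_{j})/R_{j}^{2}\to0$.

The function $W_{j}(x)=c_{j}[\min(|x|,\ell_{j})^{3}-r_{0}^{3}]$ is bounded and satisfies $W_{j}\leq V$. Its Lipschitz constant is $G_{j}=3E_{j}/\ell_{j}$, so that $G_{j}^{2}=o(E_{j})$. For $|x|>r_{j}$ we have $W_{j}\geq(1-o(1))E_{j}$. Markov's inequality and \eqref{E:upper} give, for fixed $s<t$,
\begin{equation}\label{E:Pup}
\ln(1/P_{j})\geq(1-o(1))\,sE_{j}\qquad\text{uniformly for }T\leq1/t .
\end{equation}
Next let $g$ in \eqref{E:lower} be a fixed bump function, translated into the ball given by (R) for $r=\ell_{j}$. Then $\av{g^{2}}\leq\|g\|_{\infty}^{2}P_{j}$ and $\mathcal{E}[g]\leq(1+o(1))E_{j}$. Since $\Zc(\beta)\leq\Zc(1/T_{\max})$,
\begin{equation}\label{E:Plow}
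\ln(1/P_{j})\leq(1+o(1))\,\beta E_{j}\qquad\text{uniformly for }0<T\leq T_{\max}.
\end{equation}

Write $\Theta_{j}=E_{j}/\ln(1/P_{j})$, with $\Theta_{j}=0$ if $P_{j}=0$, and fix $\epsilon>0$. By \eqref{E:Plow}, $\Theta_{j}\geq T-\epsilon$ for all large $j$. Apply \eqref{E:Pup} with $1/t=l\epsilon$ and $1/s=(l+1)\epsilon$, for the finitely many integers $1\leq l\leq\lceil T_{\max}/\epsilon\rceil$. For large $j$ it gives $\Theta_{j}\leq(l+2)\epsilon$ whenever $T\leq l\epsilon$. Hence $\Theta_{j}\leq T+3\epsilon$, which proves uniform convergence.

To measure $T$, fix such a $j$ with $P_{j}\leq\frac14$ for all the states considered. Replace $P_{j}$ by the observed frequency of $|x|>r_{j}$ in $N$ copies, whose variance is at most $1/4N$. The map $P\mapsto E_{j}/\ln(1/P)$ is uniformly continuous on $[0,\frac12]$, so Chebyshev's inequality completes the proof.
\end{proof}

For $V=\kappa|x|^{\alpha}$ with $0<\alpha<2$ any sequence of radii can be used, and
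\begin{equation}
T=\lim_{r\to\infty}\frac{\kappa r^{\alpha}}{-\ln\mathrm{Prob}_{\rho}(|x|>r)} .
\end{equation}

The displacement symmetry need only hold up to a bounded term. Add to \eqref{E:H} any bounded self-adjoint operator $Y$ which commutes with $x$. Lemma~\ref{L:tilt} is unchanged, and the bounds \eqref{E:z} acquire factors $e^{\pm\beta\|Y\|}$. Lemma~\ref{L:bounds} then holds with $\mathcal{E}+2\|Y\|$ in place of $\mathcal{E}$, so again $\mathcal{T}(\rho)=T$. Taking $Q=0$, this covers every bounded coupling to the position.

\subsection{Two objects with unequal couplings}

Let objects 1 and 2 satisfy the hypotheses of Theorem~\ref{T:soft}. Their masses, potentials and couplings may all differ. If they are in equilibrium with separate baths, then $\mathcal{T}_{1}(\rho_{1})=\mathcal{T}_{2}(\rho_{2})$ exactly when the baths have the same temperature.

Suppose instead that they share a bath, coupled through \eqref{E:H} with $x\cdot Q=x_{1}\cdot Q_{1}+x_{2}\cdot Q_{2}$ and $V=V_{1}(x_{1})+V_{2}(x_{2})$.\footnote{In a common field, completing the square leaves a static interaction proportional to $x_{1}x_{2}$. Here that term is taken to be compensated.} Object 2 and the bath together form a bath for object 1, with generator $Q_{1}$. Its partition function is finite by Lemma~\ref{L:z}. The same holds with 1 and 2 exchanged, so
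\begin{equation}
\mathcal{T}_{1}(\rho_{1})=\mathcal{T}_{2}(\rho_{2})=T
\end{equation}
at all couplings. This is the equal-temperature form of the zeroth law.

\section{No universal temperature: stiff potentials}\label{S:stiff}

\subsection{Two things a bath can do at any temperature}

A bath can remove spatial coherence, and it can make the system heavier. Let $\Phi_{\sigma}$ multiply the kernel $\rho(x,x')$ by $e^{-|x-x'|^{2}/8\sigma^{2}}$, and let $n_{\rho}$ denote the position density of $\rho$.

\begin{lemma}\label{L:ops}
Let $T>0$.
\begin{enumerate}[(i)]
\item If $\rho$ is an equilibrium state at $T$, so is $\Phi_{\sigma}\rho$.
\item For any two states, $\limsup_{\sigma\to0}\|\Phi_{\sigma}\rho-\Phi_{\sigma}\rho'\|_{1}\leq\|n_{\rho}-n_{\rho'}\|_{1}$.
\item For $M>m$, the position density of the Gibbs state of $p^{2}/2M+V$ at $T$ is an $L^{1}$ limit of position densities of equilibrium states at $T$.
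\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Phi_{\sigma}$ is a trace-norm contraction, we may assume that $\rho$ comes from \eqref{E:H}. Let $f_{\sigma}^{2}$ be the centered Gaussian density of variance $\sigma^{2}$ in each direction. Add to the bath an oscillator $y\in\mathbb{R}^{d}$ with Hamiltonian $\Lambda\mathcal{N}$, where $\mathcal{N}$ is the number operator with vacuum $f_{\sigma}(y)$. Add its momentum to $Q$.

As $\Lambda\to\infty$ the total quadratic form increases to a limit which is finite only on vectors $\Psi(x)f_{\sigma}(y-x)$. On these it equals $\langle\Psi,H\Psi\rangle$ plus a constant. By monotone convergence of forms \cite{SimonForms} the resolvents converge strongly. They are dominated by a compact operator, so they converge in norm. The eigenvalues increase with $\Lambda$, so the Gibbs states converge in trace norm. Tracing out $y$ produces the factor $\int f_{\sigma}(y-x)f_{\sigma}(y-x')\,dy=e^{-|x-x'|^{2}/8\sigma^{2}}$.

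(ii) With $f_{y}(x)=f_{\sigma}(y-x)$ we have $\Phi_{\sigma}A=\int f_{y}Af_{y}\,dy$. Define $\Phi'_{\sigma}A=\int n_{A}(y)|f_{y}\rangle\langle f_{y}|\,dy$, so that $\|\Phi'_{\sigma}A\|_{1}\leq\|n_{A}\|_{1}\leq\|A\|_{1}$. For $u\in C_{c}^{\infty}$,
\[
\int\|f_{y}u-u(y)f_{y}\|_{2}^{2}\,dy\leq d\,\sigma^{2}\|\nabla u\|_{2}^{2}.
\]
By the Cauchy--Schwarz inequality, $\|\Phi_{\sigma}A-\Phi'_{\sigma}A\|_{1}\to0$ for $A=|u\rangle\langle u'|$ with $u,u'\in C_{c}^{\infty}$. By density this holds for every trace-class $A$. Take $A=\rho-\rho'$.

(iii) Let the bath be one particle of mass $M'=M-m$, tied to the system by a spring of stiffness $\kappa$. Integrating it out of the Feynman--Kac formula \cite{Weiss} shows that the density is proportional to
\[
N_{\kappa}(x)=\mathbb{E}\exp\Bigl[-\int_{0}^{\beta}V\bigl(x+\xi(\tau)-\xi(0)\bigr)\,d\tau\Bigr].
\]
Here $\xi$ is a Gaussian loop. Its Fourier modes at $\nu_{l}=2\pi lT$, $l\neq0$, have variance $T/(m\nu_{l}^{2}+K_{l})$, with
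\begin{equation}\label{E:K}
K_{l}=\frac{\kappa M'\nu_{l}^{2}}{\kappa+M'\nu_{l}^{2}} .
\end{equation}
As $\kappa\to\infty$ these variances decrease to $T/M\nu_{l}^{2}$. The increments of $\xi$ have at most the variance they have for mass $m$, so the laws are tight by Kolmogorov's criterion. Hence $\xi(\tau)-\xi(0)$ converges in law to the Brownian bridge of mass $M$, and $N_{\kappa}$ converges pointwise. By Jensen's inequality, $N_{\kappa}(x)\leq T\int_{0}^{\beta}\mathbb{E}\,e^{-\beta V(x+\xi(\tau)-\xi(0))}d\tau$. So $N_{\kappa}\leq1$, and its integral over $|x|>R$ tends to zero uniformly in $\kappa$ as $R\to\infty$. This gives convergence in $L^{1}$.
\end{proof}

\subsection{A cold bath which imitates a warm one}

Let $H_{2}=p^{2}/4m+V$ be the isolated system with doubled mass. It has a simple ground state $\psi_{0}>0$, with energy $\lambda_{0}$. Write $D(n'\|n)=\int n'\ln(n'/n)$. Our hypothesis is the logarithmic Sobolev inequality \cite{Gross}
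\begin{equation}\label{E:LSI}
D\bigl(|u|^{2}\,\|\,\psi_{0}^{2}\bigr)\leq A\,\langle u,(H_{2}-\lambda_{0})u\rangle\qquad\text{for all }\|u\|_{2}=1 ,
\end{equation}
with some constant $A$. For a probability density $n$, let $\Ent f=\int nf\ln(f/\!\int nf)$ and let $\Var$ denote the variance. We use Rothaus' lemma \cite{Rothaus,BGL},
\begin{equation}\label{E:Rothaus}
\Ent\varphi^{2}\leq\Ent\bigl[(\varphi-\textstyle\int n\varphi)^{2}\bigr]+2\Var\varphi .
\end{equation}

\begin{theorem}\label{T:stiff}
Let $V$ be locally Lipschitz and satisfy \eqref{E:LSI}. There is $T_{c}>0$ with the following property. For every $T\in(0,T_{c}]$ and $\epsilon>0$ there are an equilibrium state $\rho$ at $T$, and an equilibrium state $\rho'$ at a temperature below $\epsilon$, such that $\|\rho-\rho'\|_{1}<\epsilon$.
\end{theorem}

\begin{proof}
In this proof $\Gamma$, $F$ and $\mathcal{F}$ refer to $H_{2}$ at temperature $T$, with no bath, and $n=n_{\Gamma}$. For bounded Lipschitz $\varphi$ put $I(\varphi)=\int n|\nabla\varphi|^{2}$. If $\varphi\geq0$ and $\int n\varphi^{2}=1$, Lemma~\ref{L:tilt} with mass $2m$ says that
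\begin{equation}\label{E:tilt2}
\mathcal{F}(\varphi\Gamma\varphi)-F\leq T\Ent\varphi^{2}+\frac{I(\varphi)}{4m}.
\end{equation}
Let $\zeta=\Tr e^{-\beta(H_{2}-\lambda_{0})/2}$, which decreases to 1 as $T\to0$. Choose $T_{c}$ so that $32AT\leq1$ and $6\ln\zeta\leq\ln2$ for $T\leq T_{c}$.

\textit{Step 1: a logarithmic Sobolev inequality for $n$.}
The variational principle for $(H_{2}-\lambda_{0})/2$, together with $F\leq\lambda_{0}$, gives
\[
\Tr\Gamma'(H_{2}-\lambda_{0})\leq2[\mathcal{F}(\Gamma')-F]+2T\ln\zeta
\]
for every state $\Gamma'$. Take $\Gamma'=\varphi\Gamma\varphi$, whose density is $\varphi^{2}n$. By convexity \eqref{E:LSI} extends to mixed states, and $n\geq\psi_{0}^{2}/\zeta$. Using \eqref{E:tilt2},
\[
\Ent\varphi^{2}\leq D(\varphi^{2}n\|\psi_{0}^{2})+\ln\zeta
\leq A\Bigl[2T\Ent\varphi^{2}+\frac{I(\varphi)}{2m}+2T\ln\zeta\Bigr]+\ln\zeta .
\]
Since $4AT\leq1$, we can absorb the entropy on the right. By homogeneity, every bounded Lipschitz $\varphi$ then satisfies
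\begin{equation}\label{E:defect}
\Ent\varphi^{2}\leq\frac{A}{m}I(\varphi)+\frac{\ln2}{2}\int n\varphi^{2}.
\end{equation}
We remove the last term by a standard argument. If $\varphi$ vanishes on a set of probability at least $\frac12$, Jensen's inequality gives $\Ent\varphi^{2}\geq(\ln2)\int n\varphi^{2}$. For such $\varphi$, \eqref{E:defect} yields $\int n\varphi^{2}\leq2AI(\varphi)/(m\ln2)$. Applying this to the positive and negative parts of $\varphi$ minus its median gives $\Var\varphi\leq2AI(\varphi)/(m\ln2)$ in general. Then \eqref{E:Rothaus} and \eqref{E:defect} give
\[
\Ent\varphi^{2}\leq\Bigl(2+\frac{4}{\ln2}\Bigr)\frac{A}{m}I(\varphi)\leq\frac{8A}{m}I(\varphi).
\]
As $32AT\leq1$, \eqref{E:tilt2} becomes
\begin{equation}\label{E:key}
\mathcal{F}(\varphi\Gamma\varphi)-F\leq\frac{I(\varphi)}{2m}.
\end{equation}

\textit{Step 2: the interaction potential.}
The density $n$ is positive. It is $C^{2}$ by elliptic regularity of the heat kernel, since $V$ is locally Lipschitz. Define the continuous function
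\begin{equation}
U=\frac{\Delta\sqrt{n}}{2m\sqrt{n}}-V .
\end{equation}
Let $u\in C_{c}^{1}$ be normalized and put $\varphi=|u|/\sqrt n$. Integration by parts and \eqref{E:key} give
\begin{equation}\label{E:gs}
\int\frac{|\nabla u|^{2}}{2m}+(U+V)|u|^{2}=\frac{1}{2m}\int n\,\Bigl|\nabla\frac{u}{\sqrt n}\Bigr|^{2}\geq\mathcal{F}(\varphi\Gamma\varphi)-F .
\end{equation}
The state $\varphi\Gamma\varphi$ has density $|u|^{2}$. Translating it by $X$ preserves its entropy and kinetic energy, so it changes $\mathcal{F}$ by $\int[V(x+X)-V(x)]|u|^{2}$. Add this quantity to both ends of \eqref{E:gs}, apply \eqref{E:pinsker} to the translated state, and rename the translate of $u$ as $u$. We find, for all $X$ and all normalized $u\in C_{c}^{1}$,
\begin{equation}\label{E:coercive}
\int\frac{|\nabla u|^{2}}{2m}+\bigl[U(x-X)+V(x)\bigr]|u|^{2}\geq\frac{T}{2}\,\bigl\||u|^{2}-n\bigr\|_{1}^{2}.
\end{equation}

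\textit{Step 3: the cold bath.}
Choose a continuous $U_{R}\geq U$ which equals $U$ for $|x|\leq R$ and exceeds $|x|^{2}$ for $|x|\geq R+1$. Let the bath be one particle with position $X$, momentum $P$ and mass $M'$, and let
\[
H'=\frac{p^{2}}{2m}+V(x)+\frac{P^{2}}{2M'}+U_{R}(x-X).
\]
This has the form \eqref{E:H} with $Q=P$. For $\Psi\in C_{c}^{\infty}(\mathbb{R}^{2d})$, drop the nonnegative terms $P^{2}/2M'$ and $U_{R}-U$, apply \eqref{E:coercive} at each $X$, and use convexity of the squared norm. The resulting inequality extends to the form domain by density and to mixed states by convexity. Thus any state of system and bath, with reduced state $\rho_{\rm c}$, obeys
\begin{equation}\label{E:cold}
\av{H'}\geq\frac{T}{2}\,\|n_{\rho_{\rm c}}-n\|_{1}^{2}.
\end{equation}

The ground energy of $H'$ can be made arbitrarily small. Take $u\propto\chi(x/R)\sqrt n$, where $\chi$ is a smooth cutoff supported in the unit ball and equal to 1 near the origin. The left side of \eqref{E:gs} is then $O(R^{-2})$. Use the trial state $u(x)u_{1}(X)$, choosing first $R$ large, then $u_{1}$ narrowly concentrated at $X=0$, and then $M'$ large.

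As the temperature of this bath goes to zero, the mean Gibbs energy of $H'$ tends to its ground energy. By \eqref{E:cold} there is therefore an equilibrium state $\rho_{\rm c}$, at a positive temperature below $\epsilon$, with $\|n_{\rho_{\rm c}}-n\|_{1}<\epsilon/3$.

\textit{Step 4: the warm bath.}
By Lemma~\ref{L:ops}(iii) there is an equilibrium state $\rho_{\rm w}$ at $T$ with $\|n_{\rho_{\rm w}}-n\|_{1}<\epsilon/3$. By parts (i) and (ii) of that lemma, $\rho=\Phi_{\sigma}\rho_{\rm w}$ and $\rho'=\Phi_{\sigma}\rho_{\rm c}$ have the required properties for small $\sigma$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T:main}}

The soft case is Theorem~\ref{T:soft}. For stiff $V$ we first check \eqref{E:LSI}, using known results.

In class (a), $V\geq c|x|^{2}-C$. The ground state $\psi_{0}$ is log-concave \cite{BL}, and $\int e^{\delta|x|^{2}}\psi_{0}^{2}<\infty$ for some $\delta>0$ by Agmon's estimate \cite{Agmon}. A log-concave probability density with this integrability satisfies a logarithmic Sobolev inequality \cite{FYW,Bobkov}. Written for $u/\psi_{0}$, that inequality is \eqref{E:LSI}.

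In class (b), $\alpha\geq2$ and we follow Rosen's argument \cite{Rosen,DS}. In the Feynman--Kac formula for $\psi_{0}=e^{-(H_{2}-\lambda_{0})}\psi_{0}$, keep only the paths within unit distance of uniform motion from $x$ to the origin. They have probability at least $e^{-C(1+|x|^{2})}$, and on them $V\leq C(1+|x|^{\alpha})$. Hence $-\ln\psi_{0}\leq C'(1+V)$. The Euclidean logarithmic Sobolev inequality bounds $\int|u|^{2}\ln|u|^{2}$ by $\|\nabla u\|_{2}^{2}$ plus a constant. Together these give \eqref{E:LSI} up to an additive constant. The spectral gap of $H_{2}$ and \eqref{E:Rothaus} remove that constant.

Now apply Theorem~\ref{T:stiff} at $T=T_{c}$. For any $N$, the distance $\|\rho^{\otimes N}-\rho'^{\otimes N}\|_{1}\leq N\epsilon$ can be made arbitrarily small, while the two temperatures differ by at least $T_{c}-\epsilon$. So no measurement on $N$ copies achieves accuracy $T_{c}/3$ with probability $2/3$ for all equilibrium states with $T\leq T_{c}$. This proves Theorem~\ref{T:main}.

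\section{One state, many temperatures}\label{S:harm}

\subsection{The harmonic oscillator and its effective temperature}

Let $d=1$ and $V=\frac12m\omega^{2}x^{2}$. As in \cite{HH}, write $a=\av{p^{2}}$ and $b=\av{x^{2}}$. Stationarity gives $\av{p}=\av{xp+px}=0$, and we shall see that $\av{x}=0$. The effective temperature of \cite{HH,NEqFE} is then defined by
\begin{equation}
4ab=\coth^{2}\frac{\omega}{2T^{*}} .
\end{equation}
The variances of an uncoupled oscillator of frequency $\Omega$ at temperature $T$ are
\[
a_{\Omega}=\frac{m\Omega}{2}\coth\frac{\beta\Omega}{2},\qquad b_{\Omega}=\frac{1}{2m\Omega}\coth\frac{\beta\Omega}{2}.
\]

\begin{theorem}\label{T:harm}
For every bath in \eqref{E:H} and every $T>0$ there is a unique $\Omega\geq\omega$ with
\begin{equation}\label{E:region}
b=b_{\Omega}+\frac{T}{m}\Bigl(\frac{1}{\omega^{2}}-\frac{1}{\Omega^{2}}\Bigr),\qquad a\geq a_{\Omega}.
\end{equation}
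Conversely, every centered Gaussian state with $\av{xp+px}=0$ which satisfies \eqref{E:region} is an equilibrium state at $T$. If $(a,b)=(a_{\omega},b_{\omega})$, then $T^{*}=T$. Otherwise the temperatures for which $(a,b)$ satisfies \eqref{E:region} fill an interval of positive length, and $T^{*}$ is strictly larger than each of them.
\end{theorem}

Wang \cite{YW} bounded the thermal uncertainty product by applying Jensen's inequality to the spectral measure of $x$. The first half of our proof is of the same kind. One further sum rule, which follows from the displacement symmetry, makes the bound exact.

\begin{proof}
Use the eigenbasis of Lemma~\ref{L:tilt}. Let $\mu$ be the measure on $(0,\infty)$ which gives each ordered pair $(i,j)$ the weight $m|x_{ij}|^{2}(\lambda_{j}-\lambda_{i})(w_{i}-w_{j})$ at the point $|\lambda_{i}-\lambda_{j}|$. The sum rule $[x,[H,x]]=1/m$ shows that $\mu$ is a probability measure. With $b^{(0)}=\sum_{\lambda_{i}=\lambda_{j}}w_{i}|x_{ij}|^{2}\geq0$ and $p=im[H,x]$,
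\[
a=\int a_{\Omega}\,d\mu(\Omega),\qquad b=b^{(0)}+\int b_{\Omega}\,d\mu(\Omega).
\]
Adding a term $-fx$ to $V$ displaces system and bath together and multiplies $Z$ by $e^{\beta f^{2}/2m\omega^{2}}$. The first derivative at $f=0$ gives $\av{x}=0$. The second gives
\[
\frac{T}{m\omega^{2}}=b^{(0)}+\frac{T}{m}\int\frac{d\mu}{\Omega^{2}} .
\]
Hence $\int\Omega^{-2}d\mu\leq\omega^{-2}$ and $b-T/m\omega^{2}=\int q\,d\mu$, where
\[
q(\Omega)=b_{\Omega}-\frac{T}{m\Omega^{2}}=\frac{2T}{m}\sum_{l\geq1}\frac{1}{\Omega^{2}+\nu_{l}^{2}},\qquad
a_{\Omega}=mT+2mT\sum_{l\geq1}\frac{\Omega^{2}}{\Omega^{2}+\nu_{l}^{2}} .
\]
The function $q$ is increasing and concave in $\Omega^{-2}$, so $0<\int q\,d\mu\leq q(\omega)$. This determines a unique $\Omega\geq\omega$ with $q(\Omega)=\int q\,d\mu$, which is the equality in \eqref{E:region}.

The slope $da_{\Omega}/dq$ equals $-m^{2}$ times the mean of $\nu_{l}^{2}$ under the weights $(\Omega^{2}+\nu_{l}^{2})^{-2}$. As $\Omega$ increases these weights shift to larger $l$, while $q$ decreases. So $a_{\Omega}$ is a convex function of $q$, and Jensen's inequality gives $a\geq a_{\Omega}$.

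For the converse, tie one bath particle of mass $M'$ to the system with a spring $\kappa=m(\Omega^{2}-\omega^{2})$, using no bath if $\Omega=\omega$. The reduced state is Gaussian. With $K_{l}$ from \eqref{E:K}, its variances are \cite{GWT,Weiss}
\[
b=T\sum_{l\in\mathbb{Z}}\frac{1}{m(\omega^{2}+\nu_{l}^{2})+K_{l}},\qquad
a=mT\sum_{l\in\mathbb{Z}}\frac{m\omega^{2}+K_{l}}{m(\omega^{2}+\nu_{l}^{2})+K_{l}} .
\]
As $M'\to\infty$, $K_{l}\to\kappa$ for $l\neq0$, while $K_{0}=0$. The limit is the Gaussian state which satisfies \eqref{E:region} with $a=a_{\Omega}$. The map $\Phi_{\sigma}$ of Lemma~\ref{L:ops} then raises $a$ by an arbitrary amount $1/4\sigma^{2}$ and leaves $b$ unchanged.

To compare $T^{*}$ with $T$, put $y=\beta\Omega/2\geq y_{0}=\beta\omega/2$. Then \eqref{E:region} gives
\[
4ab\geq J(y):=\coth y\,\Bigl(\coth y-\frac1y+\frac{y}{y_{0}^{2}}\Bigr),\qquad J(y_{0})=\coth^{2}y_{0}.
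\]
Since $\coth y>y\csch^{2}y$ and $y_{0}^{-2}\geq y^{-2}$,
\begin{align*}
J'(y)&=\frac{\coth y-y\csch^{2}y}{y_{0}^{2}}-2\coth y\csch^{2}y+\frac{\csch^{2}y}{y}+\frac{\coth y}{y^{2}}\\
&\geq2\coth y\,\Bigl(\frac{1}{y^{2}}-\csch^{2}y\Bigr)>0 .
\end{align*}
Thus $T^{*}\geq T$, with equality only if $\Omega=\omega$ and $a=a_{\omega}$.

Finally, fix $(a,b)$ and vary $T$. The right side of the equality in \eqref{E:region} increases with $T$ and decreases with $\Omega$. So its solution $\Omega(T)$ is continuous and increasing on the interval where $T/m\omega^{2}<b\leq b_{\omega}$. Along it $a_{\Omega(T)}$ is strictly increasing. The admissible temperatures therefore form an interval. One can lower $T$ if $\Omega>\omega$, and raise it if $a>a_{\Omega}$. If $(a,b)=(a_{\omega},b_{\omega})$ at some admissible $T$, one can do neither, and the interval is a point. In every other case it has positive length and $T^{*}>T$ throughout.
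\end{proof}

The conditions \eqref{E:region} persist in limits in which $a$ and $b$ converge to finite values, such as the continuum limit of the field bath at fixed cutoff. For that bath the formula for $b$ above holds with $K_{l}>0$ for all $l\neq0$, so $b<b_{\omega}$ at any nonzero coupling. Hence $T^{*}>T$, as was observed numerically in \cite{HH}. Moreover, exactly the same density matrix is an equilibrium state at a whole interval of other temperatures. No redefinition of the effective temperature can remove its dependence on the bath.

\subsection{Conclusion}

We summarize what has been shown for baths of the form \eqref{E:H}, and what has not.
\begin{enumerate}
\item \textit{Equal temperature holds for soft potentials.} The state function \eqref{E:Theta} equals the bath temperature at every coupling, for Gaussian and non-Gaussian baths alike.
\item \textit{It fails for stiff potentials, whatever measurement is used.} For convex potentials and for those of regular power-law growth, the threshold is exactly quadratic growth.
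\item \textit{The effective temperature is an upper bound.} For the harmonic oscillator, $T^{*}$ exceeds the temperature of every bath that could have produced the given variances, unless these are the uncoupled ones.
\item \textit{Limits of the results.} The thermometer \eqref{E:Theta} uses rare events, and we make no claim that it is efficient. For stiff anharmonic potentials one of our two baths is arbitrarily cold. Whether two fixed positive temperatures can also be confused, as they can for the harmonic oscillator, remains open.
\end{enumerate}

\end{document}
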